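\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem*{cor*}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Pc}{\operatorname{Pc}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Graph minors and a universal sequence of Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every finitely generated Artin group embeds in the small-type Artin group whose Coxeter graph is an $n\times n\times 3$ grid, for some $n$. Linearity, and any other property inherited by subgroups, therefore holds for all Artin groups as soon as it holds for this one sequence. The main step is that contracting an edge labeled $3$ produces a subgroup. We also determine which families of triangle-free graphs are universal for embeddings that respect reflections: they are the families which contain every graph as an induced minor.
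\end{abstract}

\maketitle

Let $\Gamma$ be a Coxeter graph with finite vertex set $S$. Thus each pair of distinct vertices $s,t$ has a label $m(s,t)\in\{2,3,\dots,\infty\}$, and spans an edge exactly when $m(s,t)\ge 3$. (This is not the convention of \cite{Gol}, where the missing edges are those labeled $\infty$.) The Artin group of $\Gamma$ is
\[
A_\Gamma=\langle\,\sigma_s\ (s\in S)\mid
\underbrace{\sigma_s\sigma_t\sigma_s\cdots}_{m(s,t)}=\underbrace{\sigma_t\sigma_s\sigma_t\cdots}_{m(s,t)}\ \text{ whenever } m(s,t)<\infty\,\rangle .
\]
Setting each $\sigma_s^2=1$ gives the Coxeter group $W_\Gamma$, in which we identify the image of $\sigma_s$ with $s$. The kernel of the projection $\theta\colon A_\Gamma\to W_\Gamma$ is the \emph{pure Artin group} $P_\Gamma$. If every edge has label $3$, then $\Gamma$ is of \emph{small type}. We regard any finite simplicial graph as a Coxeter graph of small type.

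Much of the work on the $K(\pi,1)$ conjecture took the form of reductions. Goldman \cite{Gol} reduced it, for a relatively extra-large Artin group, to the distinguished parabolic subgroups. Huang \cite{Hua} reduced the general case to trees, under an additional condition on their Artin complexes. Proofs of the full conjecture, and of the parabolic intersection conjecture, have now been given by OpenAI \cite{OAI1,OAI2}. To our knowledge, it is still not known whether every Artin group is
\begin{enumerate}
\item linear (true in spherical type \cite{Big,Kra02,CW,Dig}),
\item virtually poly-free (asked in \cite{Bes}), or
\item virtually RFRS (asked in \cite{WY}, and proved there for types $A$, $B$, $\widetilde A$ and $\widetilde C$).
\end{enumerate}
We do not settle any of these questions. We show instead that each is a question about one explicit sequence of groups.

Let $G_n$ be the graph on $\{1,\dots,n\}\times\{1,2,3\}\times\{1,\dots,n\}$ in which points at Euclidean distance $1$ are adjacent.

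\begin{theorem}\label{thm:grid}
Every Artin group embeds in $A_{G_n}$ for some $n$. For each $g$, it also embeds in the Artin group of a small-type graph with maximal degree at most $3$ and girth at least $g$.
\end{theorem}

\begin{cor*}
A property of groups which passes to subgroups holds for all Artin groups if and only if it holds for all the $A_{G_n}$.
\end{cor*}

This applies to the three properties above. It also applies to the Haagerup property and to embeddability in a mapping class group.

The embeddings come from contracting edges. Let $e=\{a,b\}$ be an edge of $\Gamma$ with label $3$. Form $\Gamma/e$ by replacing $a$ and $b$ with one vertex $c$, where
\[
m(c,u)=\begin{cases} m(a,u)&\text{if } m(b,u)=2,\\ m(b,u)&\text{if } m(a,u)=2,\\ \infty&\text{otherwise,}\end{cases}
\]
and all other labels are unchanged. We call an injective homomorphism $A_\Lambda\to A_\Gamma$ a \emph{reflection embedding} if it takes standard generators to conjugates of standard generators, and the induced map $W_\Lambda\to W_\Gamma$ is injective as well. Reflection embeddings are closed under composition. By van der Lek \cite{vdL}, the inclusion of an induced subgraph gives one.

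\begin{theorem}\label{thm:contract}
Let $\Gamma$ be any Coxeter graph and $e=\{a,b\}$ an edge with label $3$. Then
\[
\sigma_c\longmapsto\sigma_a\sigma_b\sigma_a^{-1},\qquad \sigma_u\longmapsto\sigma_u\quad(u\ne c)
\]
defines a reflection embedding $\varphi\colon A_{\Gamma/e}\to A_\Gamma$. Its image is undistorted, and $\varphi(P_{\Gamma/e})$ is a retract of $P_\Gamma$.
\end{theorem}

As an example, contracting an edge of a $4$-cycle gives a triangle, and contracting again gives a single edge labeled $\infty$. This yields embeddings $F_2\to A_{\widetilde A_2}\to A_{\widetilde A_3}$. In particular, contraction can create infinite labels where there were none.

In view of Huang's reduction, one might hope to replace the grids by trees. This cannot be done with reflection embeddings. Recall that a graph $H$ is an \emph{induced minor} of $\Gamma$ if there are disjoint, non-empty, connected vertex sets $X_v$ in $\Gamma$, one for each vertex $v$ of $H$, such that $X_u$ and $X_v$ are joined by an edge exactly when $u$ and $v$ are adjacent.

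\begin{theorem}\label{thm:minor}
For a family $\mathcal G$ of finite triangle-free simplicial graphs, the following are equivalent.
\begin{enumerate}
\item Every finite graph is an induced minor of a member of $\mathcal G$.
\item For each Coxeter graph $\Lambda$ with labels in $\{2,3,\infty\}$, there is a reflection embedding $A_\Lambda\to A_\Gamma$ with $\Gamma\in\mathcal G$.
\item For each $\Lambda$ of small type, there is an injective homomorphism $W_\Lambda\to W_\Gamma$ with $\Gamma\in\mathcal G$ which takes the standard generators to reflections.
\end{enumerate}
When these hold, every Artin group embeds in $A_\Gamma$ for some $\Gamma\in\mathcal G$.
\end{theorem}

Since $K_5$ is not a minor of a planar graph, these conditions fail for trees and for grids with a single layer. We do not know whether trees are universal for arbitrary embeddings. The analogous statement for right-angled Artin groups is true, by Kim and Koberda \cite{KK}.

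Several of our ingredients have precedents. Replacing two adjacent simple roots by their sum is a familiar operation on root systems. Li \cite{Li} studies it, under the name of edge contraction, for quantum groups and Weyl groups. Our retraction adapts to reflection subgroups the method used for standard parabolic subgroups by Charney and Paris \cite{CP} and by Blufstein and Paris \cite{BP}. Unfolding a Coxeter graph to remove large labels goes back to Crisp \cite{Cri}, and Paris \cite{Par} used it to embed Artin \emph{monoids} in monoids of small type. To unfold groups we rely on \cite{OAI2}. That is the only place where this preprint is used, and it is not needed when all labels lie in $\{2,3,\infty\}$.

In Section 1 we construct the retraction. In Section 2 we use it to prove Theorem \ref{thm:contract}. Theorem \ref{thm:grid} is proved in Section 3, and Theorem \ref{thm:minor} in Section 4.

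\section{The retraction}

Fix $\Gamma$ and write $A=A_\Gamma$ and $W=W_\Gamma$. Let $V$ be the geometric representation of $W$. It has a basis $\{\alpha_s\}_{s\in S}$ and the form $B(\alpha_s,\alpha_t)=-\cos(\pi/m(s,t))$, where $m(s,s)=1$ and $\pi/\infty=0$. For $w\in W$, let $N(w)$ be the set of reflections $t$ with $\ell(tw)<\ell(w)$. This set determines $w$, has $\ell(w)$ elements, and satisfies
\begin{equation}\label{eq:N}
N(xy)=N(x)\sd xN(y)x^{-1},
\end{equation}
where $\triangle$ is symmetric difference.

We need the following results of Dyer.

\begin{thm}[{\cite[Sections 3 and 4]{Dye}}]\label{thm:dyer}
Let $\Pi'$ be a set of positive roots. Suppose that, for distinct $\alpha,\beta\in\Pi'$, either $B(\alpha,\beta)=-\cos(\pi/m_{\alpha\beta})$ with $m_{\alpha\beta}\ge2$ an integer, or $B(\alpha,\beta)\le-1$, in which case set $m_{\alpha\beta}=\infty$. Let $S'$ be the set of reflections in these roots and let $W'=\langle S'\rangle$. Then
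\begin{enumerate}
\item $(W',S')$ is a Coxeter system with labels $m_{\alpha\beta}$,
\item $N(x)\cap W'=N'(x)$ for $x\in W'$, where $N'$ is computed in $(W',S')$, and
\item each coset $W'w$ contains an element $d$ with $N(d)\cap W'=\varnothing$.
\end{enumerate}
\end{thm}

For the rest of this section, fix a finite such $\Pi'$. Let $A'$ be the abstract Artin group of $(W',S')$, with projection $\theta'\colon A'\to W'$.

Write $w\in W$ as $xd$, with $x\in W'$ and $d$ as in (3). By \eqref{eq:N}, we have $N(w)\cap W'=N'(x)$. So $x$ depends only on $w$, and we denote it by $p(w)$. Note that $p(1)=1$, and that $p(yw)=yp(w)$ for $y\in W'$.

\begin{lemma}\label{lem:step}
Let $w\in W$, $s\in S$ and $t=wsw^{-1}$. If $t\notin W'$, then $p(ws)=p(w)$. If $t\in W'$, then $p(ws)=p(w)s'$ for some $s'\in S'$, and $t=p(w)s'p(w)^{-1}$.
\end{lemma}

\begin{proof}
We have $N(ws)=N(w)\sd\{t\}$. Intersecting with $W'$ and applying \eqref{eq:N} in $W'$ gives
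\[
N'\bigl(p(w)^{-1}p(ws)\bigr)=p(w)^{-1}\bigl(\{t\}\cap W'\bigr)p(w).
\]
Thus $p(w)^{-1}p(ws)$ has length $0$ in the first case and length $1$ in the second. The formula for $t$ follows from $N'(s')=\{s'\}$.
\end{proof}

Set $\lambda(w,s)=1\in A'$ in the first case of the Lemma, and $\lambda(w,s)=\sigma_{s'}$ in the second. Then
\begin{equation}\label{eq:lambda}
\lambda(ws,s)=\lambda(w,s)\qquad\text{and}\qquad\lambda(yw,s)=\lambda(w,s)\quad(y\in W').
\end{equation}
Given $w\in W$ and a word $\omega=\sigma_{s_1}^{\varepsilon_1}\cdots\sigma_{s_k}^{\varepsilon_k}$ with each $\varepsilon_i=\pm1$, put $w_i=ws_1\cdots s_i$ and define
\[
r(w,\omega)=\lambda(w_0,s_1)^{\varepsilon_1}\lambda(w_1,s_2)^{\varepsilon_2}\cdots\lambda(w_{k-1},s_k)^{\varepsilon_k}\in A'.
\]
In other words, we follow the gallery of $\omega$ and record only its crossings of walls of $W'$.

\begin{prop}\label{prop:retract}
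The element $r(w,\omega)$ depends only on $w$ and on the element of $A$ represented by $\omega$. The resulting map $\rho=r(1,\cdot)\colon A\to A'$ does not increase word length, satisfies $\theta'\rho=p\,\theta$, and restricts to a homomorphism on $\theta^{-1}(W')$.
\end{prop}

\begin{proof}
By definition,
\begin{equation}\label{eq:cocycle}
r(w,\omega\omega')=r(w,\omega)\,r(w\theta(\omega),\omega').
\end{equation}
So for the first claim, it is enough to compare the two sides of each defining relation, for every $w$. The first identity in \eqref{eq:lambda} gives $r(w,\sigma_s^{\pm1}\sigma_s^{\mp1})=1$.

Now let $\omega=\sigma_s\sigma_t\cdots$ be one side of a braid relation. The word $st\cdots$ is a reduced expression for the longest element $w_{st}$ of $\langle s,t\rangle$. Hence the reflections $w_{i-1}s_iw_{i-1}^{-1}$ are distinct. By Lemma \ref{lem:step}, $r(w,\omega)=\sigma_{s'_1}\cdots\sigma_{s'_j}$, where
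\[
s'_1\cdots s'_j=p(w)^{-1}p(ww_{st}).
\]
The same Lemma shows that the reflections $s'_1\cdots s'_i\cdots s'_1$ are the conjugates by $p(w)^{-1}$ of those $w_{i-1}s_iw_{i-1}^{-1}$ which lie in $W'$. They are therefore distinct, and $s'_1\cdots s'_j$ is a reduced expression in $(W',S')$. The other side of the relation gives a reduced expression for the same element. Any two reduced expressions of an element are related by braid moves, so the two values of $r$ agree in $A'$.

The bound on length is clear, and $\theta'\rho=p\,\theta$ follows from Lemma \ref{lem:step}. Finally, if $\theta(g)\in W'$, then the second identity in \eqref{eq:lambda} gives $r(\theta(g),h)=r(1,h)$. So \eqref{eq:cocycle} reads $\rho(gh)=\rho(g)\rho(h)$.
\end{proof}

\section{Contractions}

\subsection{A single edge}

\begin{proof}[Proof of Theorem \ref{thm:contract}]
We first check that $\varphi$ is a homomorphism. Since $m(a,b)=3$,
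\[
\sigma_a\sigma_b\sigma_a^{-1}=\sigma_b^{-1}\sigma_a\sigma_b .
\]
Let $u\neq a,b$. If $m(a,u)=2$, then conjugation by $\sigma_a$ takes the pair $(\sigma_b,\sigma_u)$ to $(\varphi(\sigma_c),\sigma_u)$. If $m(b,u)=2$, then conjugation by $\sigma_b^{-1}$ takes $(\sigma_a,\sigma_u)$ to that same pair. In either case the relation between $\sigma_c$ and $\sigma_u$ is respected. In the remaining case there is no relation to check.

Next, let $\alpha_c=\alpha_a+\alpha_b$, the root of the reflection $aba$, and set
\[
\Pi'=\{\alpha_c\}\cup\{\,\alpha_u : u\ne a,b\,\}.
\]
We have $B(\alpha_c,\alpha_u)=B(\alpha_a,\alpha_u)+B(\alpha_b,\alpha_u)$. If $m(a,u)$ or $m(b,u)$ is $2$, one summand vanishes. Otherwise both summands are at most $-1/2$. So Theorem \ref{thm:dyer} applies, and $(W',S')$ has Coxeter graph $\Gamma/e$. This shows that the map of Coxeter groups induced by $\varphi$ is injective, with image $W'$. It also identifies $A'$ with $A_{\Gamma/e}$.

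We claim that $\rho\varphi$ is the identity. The image of $\varphi$ lies in $\theta^{-1}(W')$, so $\rho\varphi$ is a homomorphism, and it suffices to check the generators. For $u\neq a,b$ we have $\rho(\sigma_u)=\sigma_u$ directly.

The gallery of $\sigma_a\sigma_b\sigma_a^{-1}$ crosses the walls of $a$, $aba$ and $b$, in that order. For each $x\in W'$, the subspace $(x-1)V$ lies in the span of $\Pi'$, and this span contains neither $\alpha_a$ nor $\alpha_b$. Hence $a,b\notin W'$, and the first and last crossings contribute nothing. In particular $p(a)=1$. By Lemma \ref{lem:step}, the middle crossing then contributes the generator of $A'$ corresponding to $aba$, which is $\sigma_c$. This proves the claim.

Thus $\varphi$ is injective. Writing $|\cdot|$ for word length, we also obtain
\[
|g|=|\rho\varphi(g)|\le|\varphi(g)|\le3|g|,
\]
so the image is undistorted. Since $\theta'\rho=p\,\theta$, the map $\rho$ restricts to a homomorphism $P_\Gamma\to P_{\Gamma/e}$, and $\varphi\rho$ is the required retraction.
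\end{proof}

\subsection{Subdivisions}

We call a simplicial graph \emph{subcubic} if each vertex has degree at most $3$.

\begin{prop}\label{prop:subcubic}
Let $\Lambda$ have all labels in $\{2,3,\infty\}$. There is a subcubic graph $H$ such that, for every subdivision $H'$ of $H$, there is a reflection embedding $A_\Lambda\to A_{H'}$.
\end{prop}

\begin{proof}
Make $\Lambda$ into a multigraph by drawing one edge for each label $3$ and two edges for each label $\infty$. Replace each vertex $s$, of degree $d$, by a path with $\max(d,1)$ vertices. Attach the edges formerly at $s$ to distinct vertices of this path. The result is a subcubic simplicial graph $H$.

Let $H'$ be a subdivision of $H$. Let $C_s$ consist of the subdivided path which replaced $s$. For each edge of the multigraph, choose one endpoint $s$, and add to $C_s$ the subdividing vertices of that edge. The sets $C_s$ partition the vertices of $H'$, and each induces a tree. There are $0$, $1$ or $2$ edges between $C_s$ and $C_t$, according as $m(s,t)$ is $2$, $3$ or $\infty$.

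To any partition of the vertices of $H'$, associate the Coxeter graph whose vertices are the blocks. Two blocks get the label $2$, $3$ or $\infty$ according as the number of edges between them is $0$, $1$ or at least $2$. Merging two blocks joined by exactly one edge changes this Coxeter graph by contracting an edge labeled $3$.

Start with the partition into single vertices, and repeatedly merge two adjacent blocks lying in the same $C_s$. At each stage the blocks in $C_s$ are subtrees of a tree, so adjacent blocks are joined by exactly one edge. The process begins with the Coxeter graph $H'$ and ends with $\Lambda$. Now apply Theorem \ref{thm:contract} at each step.
\end{proof}

\section{Grids}

We first remove the finite labels greater than $3$. The next statement is a consequence of the construction in \cite{OAI2}, which builds on work of Heng and Licata \cite{HL}. We record which facts are being used.

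\begin{prop}\label{prop:unfold}
For every Coxeter graph $\Gamma$ there is a Coxeter graph $\widetilde\Gamma$, with labels in $\{2,3,\infty\}$, such that $A_\Gamma$ embeds in $A_{\widetilde\Gamma}$.
\end{prop}

\begin{proof}
Section 2 of \cite{OAI2} associates a finite-dimensional graded algebra $Z$ to $\Gamma$ and a subset $X\subseteq S$. We take $X=\varnothing$. There is a finite set $I$ such that each $\alpha\in S\times I$ indexes a vertex of $Z$, and a complex of $Z$-bimodules $B_\alpha$ which is invertible up to homotopy. Let $\widetilde\Gamma$ have vertex set $S\times I$. Give a pair of vertices the label $2$, $3$ or $\infty$ according as $Z$ has $0$, $1$ or at least $2$ arrows from one to the other. The following are proved in \cite{OAI2}.
\begin{enumerate}
\item There are no arrows between vertices over the same $s\in S$. If $m(s,t)<\infty$, then $s\mapsto\prod_{i\in I}(s,i)$ and $t\mapsto\prod_{i\in I}(t,i)$ define a homomorphism $\langle s,t\rangle\to W_{\widetilde\Gamma}$, which takes reduced expressions to reduced expressions. (This is the lemma on finite unfoldings in Section 2.)
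\item Up to homotopy, $B_\alpha$ and $B_\beta$ commute if there is no arrow between $\alpha$ and $\beta$, and satisfy the braid relation of length $3$ if there is exactly one in each direction. The action $x\mapsto B_x$ of $A_\Gamma$ is given by $\sigma_s\mapsto\prod_{i\in I}B_{(s,i)}$. (This is the proposition on the categorical action in Section 2, and its proof.)
\item The elements $x\in A_\Gamma$ for which $B_x$ fixes each member of a certain family of projective $Z$-modules, up to homotopy, are exactly those of $A_X$. (This is the equality $H(S,1)=A_X$, stated in Section 1.2.)
\end{enumerate}
By (1), the assignment $\sigma_s\mapsto\prod_{i\in I}\sigma_{(s,i)}$ takes the two sides of a braid relation to positive lifts of reduced expressions for the same element. So it defines a homomorphism $\psi\colon A_\Gamma\to A_{\widetilde\Gamma}$. By (2), the action of $A_\Gamma$ factors through $\psi$. By (3), the action is faithful, as $A_\varnothing=1$. Hence $\psi$ is injective.
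\end{proof}

It remains to find subcubic graphs inside the grids.

\begin{lemma}\label{lem:grid}
Every finite subcubic graph $H$ has a subdivision which is an induced subgraph of some $G_n$.
\end{lemma}

\begin{proof}
Number the vertices of $H$, and separately its edges, by positive integers. Place vertex $i$ at $(3i,0,0)$. Assign distinct numbers $x\in\{3i-1,3i,3i+1\}$ to the edges at $i$. For each assigned number $x\neq 3i$, join $(3i,0,0)$ to $(x,0,0)$. If edge $j$ has received the numbers $x$ and $x'$ at its two ends, draw the polygonal path
\[
(x,0,0),\ (x,0,j),\ (x,1,j),\ (x',1,j),\ (x',0,j),\ (x',0,0).
\]
These paths are disjoint. Indeed, their segments in the plane $y=0$ have distinct first coordinates, and their segments in the plane $y=1$ have distinct third coordinates. So we have drawn a subdivision of $H$ in the lattice graph on $\mathbb Z\times\{0,1\}\times\mathbb Z$.

Now scale the drawing by $2$, obtaining a subdivision $H'$ in $\mathbb Z\times\{0,1,2\}\times\mathbb Z$. Each vertex of $H'$ has at most one odd coordinate. Suppose two vertices of $H'$ are adjacent in the lattice. Then one has no odd coordinate, and the other has exactly one, namely the coordinate in which they differ. The latter vertex is the midpoint of a scaled edge in that direction, so the two are adjacent in $H'$. Thus $H'$ is induced, and a translate of it lies in some $G_n$.
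\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grid}]
By Propositions \ref{prop:unfold} and \ref{prop:subcubic}, there is a subcubic graph $H$ such that the given Artin group embeds in $A_{H'}$ for every subdivision $H'$ of $H$. Subdividing each edge $g$ times proves the second statement. Taking $H'$ as in Lemma \ref{lem:grid}, we have $A_{H'}\le A_{G_n}$ by \cite{vdL}, which proves the first.
\end{proof}

\section{Minors}

In this section we prove Theorem \ref{thm:minor}. The implication (2)$\Rightarrow$(3) is immediate, and the last sentence of the Theorem follows from (2) and Proposition \ref{prop:unfold}. We treat the other two implications in turn.

\subsection{From minors to embeddings}

By Proposition \ref{prop:subcubic} and \cite{vdL}, the implication (1)$\Rightarrow$(2) is a consequence of the following standard fact about graphs. We include the argument, as it is the only use of the triangle-free hypothesis.

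\begin{lemma}
Let $H$ be subcubic, and form $H^\sharp$ by inserting two vertices in each edge. If $H^\sharp$ is an induced minor of a triangle-free graph $\Gamma$, then some subdivision of $H$ is an induced subgraph of $\Gamma$.
\end{lemma}

\begin{proof}
Let $\{X_v\}$ be the sets which realize the induced minor. For an edge $e=\{u,v\}$ of $H$, let $Y_e$ be the union of the sets for the two vertices inserted in $e$. Choose a shortest path $Q_e$ in $Y_e$ from a neighbor of $X_u$ to a neighbor of $X_v$. This path is induced and has at least two vertices. Only its first vertex has a neighbor in $X_u$, and only its last has a neighbor in $X_v$. Paths for different edges are disjoint and non-adjacent.

Fix a vertex $v$ of $H$, of degree $d$, and let $t_1,\dots,t_d$ be the ends of these paths which are adjacent to $X_v$. We select some vertices of $X_v$.
\begin{itemize}
\item If $d=0$, select one vertex. If $d=1$, select none.
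\item If $d\geq2$, let $R$ be an induced path from $t_1$ to $t_2$ with interior in $X_v$. For $d=2$, select its interior.
\item If $d=3$, let $R'$ be a shortest path in $X_v\cup\{t_3\}$ from $t_3$ to a vertex $x$ with a neighbor on $R$. Then $R'$ is induced and disjoint from $R$, and $x$ is its only vertex with a neighbor on $R$. If $x$ has just one such neighbor, select the vertices of $R\cup R'$ in $X_v$. Otherwise, the first and last neighbors of $x$ on $R$ are not adjacent, because $\Gamma$ has no triangle. In this case make the same selection, but omit the part of $R$ strictly between these two neighbors.
\end{itemize}
For $d=3$, the selected vertices and the three paths $Q_e$ at $v$ induce a tree with exactly one branch vertex, of degree $3$. So all the selected vertices, together with all the $Q_e$, induce a subdivision of $H$.
\end{proof}

\subsection{From embeddings to minors}

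Let $W=W_\Gamma$. For $J\subseteq S$, let $J^\perp$ be the set of vertices which are outside $J$ and not adjacent to it. Each subset $E\subseteq W$ lies in a smallest parabolic subgroup, denoted $\Pc(E)$. We use the following known facts.
\begin{enumerate}
\item[(F1)] If $J$ is connected and $W_J$ is infinite, then $W_J$ is not conjugate to any other standard parabolic subgroup, its normalizer is $W_J\times W_{J^\perp}$, and its proper parabolic subgroups have infinite index \cite{Deo}, \cite[Section 3.1]{Kra09}.
\item[(F2)] Each subgroup $R\le W$ contains an element $h$ such that $\Pc(h)$ has finite index in $\Pc(R)$ \cite[Corollary 4.3]{CF}.
\item[(F3)] If $Q$ is an irreducible, infinite, non-affine Coxeter group and $\Pc(h)=Q$, then $\langle h\rangle$ has finite index in its centralizer in $Q$ \cite[Corollary 6.3.10]{Kra09}.
\end{enumerate}

\begin{defn}
A subgroup $R\le W$ is \emph{large} if it is not virtually abelian, and is generated by a set of reflections whose non-commutation graph is connected.
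\end{defn}

Suppose $R$ is large. Every reflection in a parabolic subgroup lies in one of its irreducible factors. So by connectedness, $\Pc(R)$ is irreducible. It is also infinite and non-affine, since it is not virtually abelian. By (F1), it is conjugate to $W_J$ for a unique connected set $J$, which we call $J(R)$.

A parabolic subgroup contained in $W_K$ is conjugate to $W_L$ for some $L\subseteq K$. Hence
\begin{equation}\label{eq:mono}
R\le wW_Kw^{-1}\quad\Longrightarrow\quad J(R)\subseteq K .
\end{equation}
In particular, $J(R)\subseteq J(R')$ whenever $R\le R'$ are both large.

\begin{lemma}\label{lem:commute}
If two large subgroups $R$ and $R'$ commute, then $J(R')\subseteq J(R)^\perp$.
\end{lemma}

\begin{proof}
After conjugating, we may assume that $\Pc(R)=W_J$, where $J=J(R)$. Since $R'$ centralizes $R$, it normalizes $W_J$, and so $R'\le W_J\times W_{J^\perp}$ by (F1). Each generating reflection of $R'$ lies in one of these two factors. By connectedness, they all lie in the same factor.

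Suppose $R'\le W_J$. By (F1) and (F2), there is $h\in R$ with $\Pc(h)=W_J$. As $R'$ centralizes $h$, it is virtually cyclic by (F3), which is a contradiction. Therefore $R'\le W_{J^\perp}$, and \eqref{eq:mono} finishes the proof.
\end{proof}

\begin{proof}[Proof of \textup{(3)}$\Rightarrow$\textup{(1)}]
Let $H$ be a finite graph, and form $H^\flat$ by inserting one vertex in each edge. Thus the vertices of $H^\flat$ are the vertices and edges of $H$.

We build a small-type graph $\Lambda$. Take a copy $Z_y$ of the complete graph $K_4$ for each vertex or edge $y$ of $H^\flat$. For each vertex $x$ of $H^\flat$, add a vertex $o_x$. Join $o_x$ to one vertex of $Z_x$, and to one vertex of $Z_f$ for each edge $f$ at $x$. Set
\[
U_x=\{o_x\}\cup Z_x\cup\bigcup_{f\ni x}Z_f .
\]
Each $U_x$ is connected. If $x$ and $y$ span an edge $f$, then $U_x\cap U_y=Z_f$. If $x$ and $y$ are distinct and not adjacent, then $U_x$ and $U_y$ are disjoint and non-adjacent, so their Coxeter groups commute.

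By (3), we may regard $W_\Lambda$ as a subgroup of $W_\Gamma$ generated by reflections, for some $\Gamma\in\mathcal G$. The group $W_{K_4}$ is irreducible, infinite and non-affine, so it is not virtually abelian. Hence all the subgroups $W_{Z_f}$ and $W_{U_x}$ are large. Put $J_x=J(W_{U_x})$, a non-empty connected set of vertices of $\Gamma$. If $x$ and $y$ span an edge $f$, then $J_x\cap J_y$ contains the non-empty set $J(W_{Z_f})$. If they are distinct and not adjacent, then $J_x$ and $J_y$ are disjoint and non-adjacent, by Lemma \ref{lem:commute}.

For each edge $e=\{u,v\}$ of $H$, choose a shortest path in $J_e$ from $J_u$ to $J_v$. Its interior $I_e$ is non-empty, and is disjoint from $J_u\cup J_v$. Moreover, $I_e$ is disjoint from and non-adjacent to every $I_{e'}$ with $e'\ne e$, and every $J_w$ for a vertex $w\notin e$ of $H$. Assign $I_e$ to one of the two endpoints of $e$. Let $X_v$ be the union of $J_v$ with the sets assigned to $v$. The sets $X_v$ are disjoint and connected, and $X_u$ is adjacent to $X_v$ exactly when $\{u,v\}$ is an edge of $H$. Thus $H$ is an induced minor of $\Gamma$.
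\end{proof}

\end{document}
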